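\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Nuclear groups and Dirichlet series with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banaszczyk's nuclear groups are characterized intrinsically, by a convexity condition and the growth of iterated sums of neighbourhoods. The exponent of this growth is either $0$ or at least $1$. In the group of Dirichlet series with integer coefficients which converge absolutely in the right half plane, summability and absolute summability coincide, although the group is not nuclear. Thus GP-nuclear groups need not be nuclear, which settles a problem of Dom\'{\i}nguez and Tarieladze. A strongly reflexive Polish group which is not nuclear is also constructed, as well as a non-nuclear locally quasi-convex Polish group in which Bochner's theorem holds.
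\end{abstract}

\section{Introduction and preliminaries}

Nuclear groups were introduced by Banaszczyk \cite{Ban_book}. They form a class of abelian topological groups which contains the locally compact ones and the nuclear locally convex spaces, and which is stable under subgroups, Hausdorff quotients and products. Accounts of the theory can be found in \cite{Aussenhofer}, \cite{Ban_book} and \cite{Survey}. In a nuclear group summable sequences are absolutely summable \cite{Ban_sum} and Bochner's theorem holds, and a complete metrizable nuclear group is strongly reflexive \cite{Ban_book}. Each of these three properties characterizes the nuclear spaces among the Fr\'echet spaces; see \cite{Pietsch}, \cite{Mushtari} and \cite{Ban_book}, respectively. The definition of a nuclear group involves auxiliary vector spaces, and one would like a description in terms of the group alone. With this in view, Dom\'{\i}nguez and Tarieladze \cite{DT} used the Grothendieck--Pietsch criterion to define GP-nuclear groups. They showed that nuclear groups are GP-nuclear and left the converse open. To our knowledge this problem has remained unsolved, and so has the question whether every strongly reflexive group is nuclear. The aim of this article is to answer both questions and to give an intrinsic characterization of nuclear groups.

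The method comes from Bonet's study \cite{Bonet} of the gap between the abscissas of absolute and of weak absolute convergence of vector valued Dirichlet series. In \cite[Theorem 3.10]{Bonet} an exponent below a critical value yields a polynomial estimate for the linking maps of a Fr\'echet space, and composition improves this estimate to nuclearity. We carry out this scheme for groups. In \cite[Proposition 3.4]{Bonet} the $(q,1)$-summing property of the identity gives $q$-summability, and H\"older's inequality turns it into absolute summability at the cost of a fixed shift of the abscissa. We show that, for coefficients in a discrete subgroup, the passage from $q$-summability to absolute summability can be made with an arbitrarily small shift.

We define a \textit{growth exponent} $\gamma(G)$ and prove in Theorem \ref{main} that a group $G$ which satisfies a convexity condition, in particular a locally quasi-convex group, is nuclear if and only if $\gamma(G)=0$ if and only if $\gamma(G)<1$. This extends Mityagin's entropy criterion \cite{Mityagin} to groups. The closest earlier result we know is the qualitative covering property of nuclear groups proved in \cite{Schwartz}. By Theorem \ref{cotype}, a Banach space has finite cotype exactly when the groups of Dirichlet series with coefficients in its discrete subgroups are all GP-nuclear. For integer coefficients the exponent is $1$. Hence the critical value in Theorem \ref{main} is sharp, and the problem of Dom\'{\i}nguez and Tarieladze has a negative answer (Corollary \ref{GPnotnuclear}). Reducing the coefficients modulo primes, we obtain in Theorem \ref{strong} a Polish group which is strongly reflexive and GP-nuclear but not nuclear. Theorem \ref{bochner} shows that Bochner's theorem does not imply nuclearity either.

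All topological groups are abelian and Hausdorff, and $\cN(G)$ is the family of symmetric neighbourhoods of $0$ in $G$. We put $\T=\R/\Z$ and write $|t|$ for the distance from $t\in\T$ to $0$. For $A\subset G$, $n\in\N$ and a finite set $F\subset G$, let
$$
A^{[n]}:=A+\dots+A \ \ (n \text{ summands}), \qquad A_{(n)}:=\{g \mid g,2g,\dots,ng\in A\},
$$
$$
[F]:=\Big\{\sum_{f\in F}\varepsilon_f f \ \Big|\ \varepsilon_f\in\{-1,0,1\}\Big\}.
$$
The least number of translates of $U$ which cover $A$ is denoted by $N(A,U)$. The group $G^\wedge$ of continuous characters $\chi:G\to\T$ carries the compact-open topology. A set $U$ is \textit{quasi-convex} if $U=\{g \mid |\chi(g)|\le 1/4 \text{ for all } \chi\in S\}$ for some $S\subset G^\wedge$, and $G$ is \textit{locally quasi-convex} if it has a basis of such neighbourhoods of $0$. Subgroups of locally convex spaces and reflexive groups are locally quasi-convex \cite{Aussenhofer}, \cite{Ban_book}. For cotype we follow \cite{DJT}.

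For symmetric convex subsets $B_0,B_1$ of a real vector space $E$, the Kolmogorov diameter $d_k(B_0,B_1)$ is the infimum of all $t>0$ such that $B_0\subset tB_1+L$ for some subspace $L$ with $\dim L<k$. A group $G$ is \textit{nuclear} \cite[(7.1)]{Ban_book} if for all $U\in\cN(G)$, $c>0$ and $m\in\N$ there are such $E,B_0,B_1$, a subgroup $K$ of $E$ and a homomorphism $\varphi:K\to G$ with
\begin{equation}\label{defnuclear}
d_k(B_0,B_1)\le ck^{-m} \ \ (k\in\N), \qquad \varphi(K\cap B_0)\in\cN(G), \qquad \varphi(K\cap B_1)\subset U.
\end{equation}
Every nuclear group is locally quasi-convex \cite[(8.5)]{Ban_book}.

The role of the Minkowski functional of $U\in\cN(G)$ is played by
$$
k_U(g):=\sup\{1/n \mid n\in\N,\ ng\notin U\}, \qquad \sup\emptyset:=0,
$$
a notion which goes back to Kaplan \cite{Kaplan}. Note that $k_U(g)<1/n$ if and only if $g\in U_{(n)}$. A sequence $(g_i)_i$ is \textit{absolutely summable} if $\sum_i k_U(g_i)<\infty$ for each $U\in\cN(G)$. We call it \textit{summable} if the net of its finite subsums is Cauchy. The group $G$ is \textit{GP-nuclear} \cite{DT} if the groups of summable and of absolutely summable sequences coincide algebraically and topologically. In terms of finite families $(g_i)_i$ in $G$, this means that the following two conditions hold.

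\begin{itemize}
\item[(GP1)] For each $U\in\cN(G)$ there is $V\in\cN(G)$ such that $\sum_i k_V(g_i)<1$ implies $\sum_i g_i\in U$.
\item[(GP2)] For each $U\in\cN(G)$ there is $V\in\cN(G)$ such that $\sum_i k_U(g_i)<1$ whenever all the subsums of $(g_i)_i$ belong to $V$.
\end{itemize}

Condition (GP1) is a form of local convexity which does not mention characters. We shall use the elementary fact that, for $t\in\T$ and $0<a\le 1/4$,
\begin{equation}\label{circle}
|jt|\le a \ \text{ for } j=1,\dots,n \quad\Longrightarrow\quad |t|\le a/n.
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lqc}
Every locally quasi-convex group satisfies {\rm (GP1)}.
\end{lemma}
\begin{proof}
Let $U\in\cN(G)$ be quasi-convex, defined by $S\subset G^\wedge$. Put $V:=U_{(2)}$ and fix $\chi\in S$. By \eqref{circle}, $|\chi|\le 1/8$ on $V$ and $|\chi|\le 1/(8n)\le 1/(4(n+1))$ on $V_{(n)}$. Hence $|\chi(g)|\le k_V(g)/4$ whenever $k_V(g)<1$. If $\sum_i k_V(g_i)<1$, it follows that $|\chi(\sum_i g_i)|\le 1/4$ for all $\chi\in S$.
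\end{proof}

\section{Growth of neighbourhoods and nuclearity}

We call $\alpha>0$ \textit{admissible} for $G$ if for each $U\in\cN(G)$ there are $V\in\cN(G)$ and $C>0$ such that
$$
\log N(V^{[n]},U)\le Cn^\alpha \quad \text{for all } n\in\N.
$$
The \textit{growth exponent} $\gamma(G)\in[0,+\infty]$ is the infimum of the admissible numbers. If $V$ is a convex set in a locally convex space, then $N(V^{[n]},U)=N(V,U/n)$, which is the quantity studied by Mityagin \cite{Mityagin}. Our first result is obtained by his volume argument.

\begin{proposition}\label{necessary}
If $G$ is nuclear, then $\gamma(G)=0$.
\end{proposition}
\begin{proof}
Given $U$ and $m$, take the objects in \eqref{defnuclear} with $c=1/2$, and set $V:=\varphi(K\cap B_0)$. Since $d_1(B_0,B_1)<1$, we have $B_0\subset B_1$. Let $\|\cdot\|$ be the Minkowski functional of $B_1$ on its linear span. Fix $n$ and put $k:=\lceil(8n)^{1/m}\rceil$. There is a subspace $L$ with $\dim L<k$ and $nB_0\subset\frac18B_1+L$, and we may take it inside the span of $B_1$.

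Let $F\subset K\cap nB_0$ be a set such that no difference of two distinct elements lies in $B_1$. Approximating its elements within $1/8$, we get points of $L$ of seminorm at most $2n$ and with mutual distances at least $3/4$. A comparison of volumes in $L/\{\|\cdot\|=0\}$ gives $|F|\le(7n)^k$. If $F$ is maximal, then $K\cap nB_0\subset F+(K\cap B_1)$, hence $V^{[n]}\subset\varphi(F)+U$. Thus $\log N(V^{[n]},U)\le k\log(7n)$, and every $\alpha>1/m$ is admissible.
\end{proof}

The following lemma provides a substitute for approximation by finite dimensional subspaces. Its proof is the argument with a maximal dissociated set which is familiar from additive combinatorics; see \cite{Chang} and \cite{TaoVu}.

\begin{lemma}\label{dissociated}
Let $0<\alpha<1$, and let $V,W\in\cN(G)$ satisfy $\log N(V^{[t]},W)\le Ct^\alpha$ for all $t\in\N$. Let $n,r\in\N$, $\emptyset\ne Q\subset\{1,\dots,n\}$ and $A\subset V^{[r]}$. Then there is a finite set $F\subset A$ such that
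$$
|F|^{1-\alpha}\le 2C|Q|(nr)^\alpha \quad\text{and}\quad A\subset[F]+\{g \mid qg\in W+W \text{ for all } q\in Q\}.
$$
\end{lemma}
\begin{proof}
Call $g$ small if $qg\in W+W$ for all $q\in Q$. The small elements form a symmetric set which contains $0$. Call a finite set $F\subset A$ free if no sum $\sum_{f\in F}\varepsilon_ff$, with $\varepsilon_f\in\{-1,0,1\}$ not all zero, is small. The empty set is free.

Suppose that $F$ is free and has $l\ge1$ elements. Cover $V^{[nrl]}$ with at most $\exp(C(nrl)^\alpha)$ translates of $W$. For each $F'\subset F$ and each $q\in Q$, select one of these translates which contains $q\sum_{f\in F'}f$. If two different subsets received the same translate for every $q$, the difference of their sums would be small. Therefore $2^l\le\exp(C|Q|(nrl)^\alpha)$, which gives the asserted bound.

Now let $F$ be a free set of maximal cardinality. If $a\in A\setminus F$, some non-trivial combination of the elements of $F\cup\{a\}$ is small, and the coefficient of $a$ in it cannot vanish. So $a$ is the sum of an element of $[F]$ and a small element. For $a\in F$ this is obvious.
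\end{proof}

The next step corresponds to the composition of summing maps in the proof of \cite[Theorem 3.10]{Bonet}.

\begin{proposition}\label{gap}
If $\gamma(G)<1$, then $\gamma(G)=0$.
\end{proposition}
\begin{proof}
Write $\gamma:=\gamma(G)$, fix $\alpha\in\,]\gamma,1[$ and put $\beta:=\alpha/(1-\alpha)$. Let $\lambda>\gamma$ and $U\in\cN(G)$. Select successively $V,W,V_1\in\cN(G)$ and $C>0$ such that, for all $t$,
$$
\log N(V^{[t]},U)\le Ct^\lambda, \qquad W+W\subset V, \qquad \log N(V_1^{[t]},W)\le Ct^\alpha.
$$
By Lemma \ref{dissociated} with $n=1$, for each $r$ there is a set $F$ with $|F|\le C_1r^\beta$ and $V_1^{[r]}\subset[F]+V$, where $C_1$ does not depend on $r$. Then $V_1^{[rt]}\subset[F]^{[t]}+V^{[t]}$, and $[F]^{[t]}$ has at most $(2t+1)^{|F|}$ elements. Hence
$$
\log N(V_1^{[rt]},U)\le C_1r^\beta\log(2t+1)+Ct^\lambda .
$$
Given $n$, take $r:=\lceil n^{\lambda/(\lambda+\beta)}\rceil$ and $t:=\lceil n^{\beta/(\lambda+\beta)}\rceil$, so that $rt\ge n$. We conclude that every number greater than $\lambda\beta/(\lambda+\beta)$ is admissible. Letting $\lambda$ decrease to $\gamma$, we get $\gamma\le\gamma\beta/(\gamma+\beta)$. This forces $\gamma=0$.
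\end{proof}

\begin{lemma}\label{division}
Assume that $\gamma(G)=0$, and let $U\in\cN(G)$ and $\varepsilon>0$. There are $V\in\cN(G)$ and $C>0$ such that, for all $n,r\in\N$, every set $A\subset V^{[r]}$ has a subset $F$ with $|F|\le C(nr)^\varepsilon$ and $A\subset[F]+U_{(n)}$.
\end{lemma}
\begin{proof}
Choose $h\in\N$ and $0<\alpha<1$ with $(\alpha+1/h)/(1-\alpha)\le\varepsilon$. Choose $W\in\cN(G)$ with $W^{[2h]}\subset U$, and then $V$ and $C_0$ with $\log N(V^{[t]},W)\le C_0t^\alpha$ for all $t$. Given $n$, let $b$ be the least positive integer with $b^h>n$, and set
$$
Q:=\{ab^i \mid 1\le a<b,\ 0\le i<h\}\cap\{1,\dots,n\}.
$$
Then $|Q|\le hn^{1/h}$. Expansion in base $b$ shows that each $j\le n$ is a sum of at most $h$ elements of $Q$. Thus $g\in U_{(n)}$ as soon as $qg\in W+W$ for all $q\in Q$. The conclusion follows from Lemma \ref{dissociated}, with $C=(2C_0h)^{1/(1-\alpha)}$.
\end{proof}

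\begin{theorem}\label{main}
For a Hausdorff abelian topological group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is nuclear.
\item[(ii)] $G$ satisfies {\rm (GP1)} and $\gamma(G)=0$.
\item[(iii)] $G$ satisfies {\rm (GP1)} and $\gamma(G)<1$.
\end{itemize}
In particular, a locally quasi-convex group is nuclear if and only if $\gamma(G)<1$.
\end{theorem}
\begin{proof}
Lemma \ref{lqc} and Proposition \ref{necessary} show that (i) implies (ii), and (ii) is equivalent to (iii) by Proposition \ref{gap}. Assume (ii), and fix $U\in\cN(G)$, $c>0$ and $m\in\N$. By (GP1) there is $W\in\cN(G)$ such that $\sum_i k_W(g_i)<1$ implies $\sum_i g_i\in U$. Apply Lemma \ref{division} to $W$ and $\varepsilon:=1/(16m)$ to obtain $V$ and $C$. Take $n_0\in\N$ with $n_0^\varepsilon\ge\max(C,2)$ and $2^{m+2}n_0^{-1/2}\le c$, and define
$$
n_{i+1}:=n_i^2, \qquad A_i:=V^{[n_i]}\cap W_{(n_i)} \qquad (i\ge0).
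$$
Each $A_i$ belongs to $\cN(G)$, and $k_W<1/n_i$ on $A_i$.

By the choice of $V$ there are sets $F_i\subset A_i$ with $|F_i|\le Cn_i^{3\varepsilon}\le n_i^{4\varepsilon}\le n_i^{1/4}$ such that each $a\in A_i$ can be written as $a=b+g$, with $b\in[F_i]$ and $g\in W_{(n_{i+1})}$. Here $g=a-b$ is a sum of at most $n_i(|F_i|+1)\le n_{i+1}$ elements of $V$. Therefore $A_i\subset[F_i]+A_{i+1}$. Iterating, we fix for each $v\in A_0$ numbers $x_{i,f}(v)\in\{-1,0,1\}$, $i\ge0$, $f\in F_i$, such that
\begin{equation}\label{digits}
v-\sum_{i<j}\sum_{f\in F_i}x_{i,f}(v)f\in A_j \quad\text{for every } j\ge0.
\end{equation}

Let $E$ be the real vector space whose algebraic basis consists of symbols $e_v$, $v\in A_0$, and $u_{i,f}$, $i\ge0$, $f\in F_i$. Regard $x_{i,f}$ as the linear form on $E$ which takes the value $x_{i,f}(v)$ at $e_v$, the value $1$ at $u_{i,f}$, and the value $0$ at the remaining basis vectors. Since
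\begin{equation}\label{tail}
\sum_{i\ge j}\frac{|F_i|}{n_i}\le\sum_{i\ge j}n_i^{-3/4}\le2n_j^{-3/4},
\end{equation}
the formula $\|z\|:=\sum_{i\ge0}n_i^{-1}\sum_{f\in F_i}|x_{i,f}(z)|$ defines a seminorm on $E$. Let $B_0$ be the convex hull of the vectors $\pm e_v$, and let $B_1:=\{z \mid \|z\|\le1/2\}$. Let $K$ be the subgroup generated by the $e_v$, and define $\varphi:K\to G$ by $\varphi(e_v):=v$. The set $\varphi(K\cap B_0)$ is symmetric and contains $A_0$, so it belongs to $\cN(G)$.

Take $z=\sum_vz_ve_v\in K\cap B_1$ and put $M:=\sum_v|z_v|$. The numbers $x_{i,f}(z)$ are integers. By \eqref{digits}, for each $j$ the element $\varphi(z)$ is the sum of $\sum_{i<j}\sum_fx_{i,f}(z)f$ and of $M$ elements of $A_j$. Write $x_{i,f}(z)f$ as a sum of $|x_{i,f}(z)|$ copies of $f$ or of $-f$. This represents $\varphi(z)$ as a finite sum $\sum_lg_l$ with $\sum_lk_W(g_l)\le\|z\|+M/n_j$. The last quantity is less than $1$ for large $j$, hence $\varphi(z)\in U$.

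It remains to estimate the diameters. Given $k\in\N$, let $j\ge0$ be the first index with $k\le2n_j^{4\varepsilon}$, and let $L$ be the span of the $u_{i,f}$ with $i<j$. Then $L=\{0\}$ if $j=0$, and otherwise $\dim L\le\sum_{i<j}n_i^{4\varepsilon}\le2n_{j-1}^{4\varepsilon}<k$. If $z\in B_0$, then $|x_{i,f}(z)|\le1$ for all $i$ and $f$, and \eqref{tail} gives
$$
\Big\|z-\sum_{i<j}\sum_{f\in F_i}x_{i,f}(z)u_{i,f}\Big\|\le2n_j^{-3/4}.
$$
Consequently $k^md_k(B_0,B_1)\le2^mn_j^{1/4}\cdot4n_j^{-3/4}\le c$, and \eqref{defnuclear} holds.
\end{proof}

No characters appear in condition (iii). By \cite[(8.5)]{Ban_book}, it nevertheless implies that the continuous characters separate the points of $G$. An example built on families of Schreier type shows that (GP1) cannot be omitted.

\begin{example}
Let $\mathcal S_0$ consist of the subsets of $\N$ with at most one element. Let $\mathcal S_{i+1}$ consist of $\emptyset$ and of the non-empty sets $F$ which are unions of at most $2^{\min F}$ members of $\mathcal S_i$. These families are closed under taking subsets. No infinite set $M$ has all its finite subsets in $\mathcal S_i$. Indeed, this is clear for $i=0$. If $M$ had this property for $i+1$, K\"onig's lemma would split it into at most $2^{\min M}$ sets with the property for $i$, and one of them would be infinite.

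Let $G_j$ be the group of finite subsets of $\{j,j+1,\dots\}$ under symmetric difference, and let $G:=\bigoplus_{j\ge1}G_j$. The sets
$$
U_k:=\{x\in G \mid x_j=\emptyset \text{ for } j<k, \ \ x_j\in\mathcal S_{j-k} \text{ for } j\ge k\}
$$
satisfy $U_{k+1}+U_{k+1}\subset U_k$ and define a Hausdorff group topology. If $x\in U_{k+1}^{[n]}$ and we delete from each $x_j$ the integers smaller than $\log_2n$, we get an element of $U_k$. Thus $\log N(U_{k+1}^{[n]},U_k)\le(\log_2n)^2$ and $\gamma(G)=0$. On the other hand, $2x=0$ for all $x\in G$, so $k_V$ vanishes on $V$ for each $V\in\cN(G)$. If (GP1) held, $U_1$ would contain the subgroup generated by some $U_k$, hence $G_k$. This is impossible by the first paragraph. So $G$ is not nuclear.
\end{example}

\section{Summable and absolutely summable sequences}

Let $\Lambda$ be a discrete subgroup of a Banach space $X$. We denote by $\cD(\Lambda)$ the group of all Dirichlet series $D=\sum_na_nn^{-s}$ with $a_n\in\Lambda$ whose abscissa of absolute convergence is at most $0$; that is,
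$$
\|D\|_\sigma:=\sum_n\frac{\|a_n\|}{n^\sigma}<+\infty \quad\text{for every } \sigma>0.
$$
A basis of neighbourhoods of $0$ is given by the sets $U(\sigma,\delta):=\{D \mid \|D\|_\sigma\le\delta\}$. As a closed subgroup of a Fr\'echet space, $\cD(\Lambda)$ is complete, metrizable and locally quasi-convex. For $U=U(\sigma,\delta)$, the definition of $k_U$ gives
\begin{equation}\label{kaplan}
k_U(D)\le\frac{\|D\|_\sigma}{\delta} \ \text{ for all } D, \qquad k_U(D)\ge\frac{\|D\|_\sigma}{2\delta} \ \text{ for } D\in U.
\end{equation}
The first inequality uses only the subadditivity of $\|\cdot\|_\sigma$.

\begin{proposition}\label{orlicz}
Assume that $X$ has cotype $q<+\infty$. For each $\sigma>0$ there is $C_\sigma>0$ such that, if all the subsums of a finite family $(D_i)_i$ in $\cD(\Lambda)$ belong to $U(\sigma,\eta)$, then
$$
\sum_i\|D_i\|_{(q+1)\sigma}\le C_\sigma\eta^q .
$$
\end{proposition}
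\begin{proof}
After rescaling the norm, we may suppose that $\|a\|\ge1$ for all $a\in\Lambda\setminus\{0\}$. For $j\ge0$ let $P_jD$ be the part of $D$ with $2^j\le n<2^{j+1}$. For every choice of signs, $\|\sum_i\pm P_jD_i\|_\sigma\le2\eta$. The space $\ell_1(X)$ has cotype $q$ \cite[Theorem 11.12]{DJT}, say with constant $c$. Hence
$$
\sum_i\|P_jD_i\|_\sigma^q\le(2c\eta)^q .
$$
Since the coefficients lie in $\Lambda$, either $P_jD_i=0$ or $\|P_jD_i\|_\sigma\ge2^{-(j+1)\sigma}$. In both cases
$$
\|P_jD_i\|_{(q+1)\sigma}\le2^{-jq\sigma}\|P_jD_i\|_\sigma\le2^{-jq\sigma}\,2^{(j+1)(q-1)\sigma}\|P_jD_i\|_\sigma^q .
$$
Summing over $i$ and $j$, we get the assertion with $C_\sigma=(2c)^q2^{(q-1)\sigma}\sum_{j\ge0}2^{-j\sigma}$.
\end{proof}

The next statement is a counterpart of \cite[Theorem 3.8]{Bonet}.

\begin{theorem}\label{cotype}
For a Banach space $X$ the following are equivalent.
\begin{itemize}
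\item[(i)] $X$ has finite cotype.
\item[(ii)] $\cD(\Lambda)$ is GP-nuclear for every discrete subgroup $\Lambda$ of $X$.
\item[(iii)] For every discrete subgroup $\Lambda$ of $X$, each summable sequence in $\cD(\Lambda)$ is absolutely summable.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $X$ has cotype $q<+\infty$. Condition (GP1) holds by Lemma \ref{lqc}. Given $U=U(\tau,\delta)$, put $\sigma:=\tau/(q+1)$ and take $\eta>0$ with $C_\sigma\eta^q<\delta$. By Proposition \ref{orlicz} and \eqref{kaplan}, (GP2) holds with $V=U(\sigma,\eta)$. So (i) implies (ii), and clearly (ii) implies (iii).

Suppose that $X$ does not have finite cotype. Then neither does any closed subspace of finite codimension. By the Maurey--Pisier theorem \cite[Theorem 14.1]{DJT}, each of these subspaces contains $2$-isomorphic copies of $\ell_\infty^N$ for all $N$. Mazur's construction of basic sequences, applied to these copies, gives vectors $x_{j,i}$, $j\in\N$, $1\le i\le2^j$, such that
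$$
\max_i|t_{j,i}|\le\Big\|\sum_it_{j,i}x_{j,i}\Big\|\le2\max_i|t_{j,i}|, \qquad \Big\|\sum_it_{j,i}x_{j,i}\Big\|\le4\Big\|\sum_{l,i}t_{l,i}x_{l,i}\Big\|
$$
for all $j$ and all finitely supported families of scalars. The subgroup $\Lambda$ generated by these vectors is discrete. Set $D_{j,i}:=x_{j,i}(2^j)^{-s}$. A finite subsum which involves only indices $j\ge J$ has $\sigma$-norm at most $2\sum_{j\ge J}2^{-j\sigma}$, so the family is summable. For $U=U(1,2)$, \eqref{kaplan} gives $k_U(D_{j,i})\ge2^{-j-2}$, so the family is not absolutely summable.
\end{proof}

\begin{proposition}\label{exponent}
$\gamma(\cD(\Z))=1$.
\end{proposition}
\begin{proof}
Let $U:=U(1/2,1)$ and let $V$ be any neighbourhood of $0$. If $r$ is large, then $n^{-s}\in V$ for all $n>r$. Hence $V^{[r]}$ contains the $2^r$ series $\sum_{n\in F}n^{-s}$, $F\subset\{r+1,\dots,2r\}$. If the series defined by $F$ and $F'$ lie in one translate of $U$, then $|F\triangle F'|\le2\sqrt{2r}\le3\sqrt r$. Each translate thus contains at most $(r+1)^{3\sqrt r}$ of them, and
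\begin{equation}\label{lower}
\log N(V^{[r]},U)\ge r\log2-3\sqrt r\log(r+1).
\end{equation}
This shows that $\gamma(\cD(\Z))\ge1$.

Now let $U=U(\tau,\delta)$ and $V=U(\sigma,\delta)$ with $0<\sigma<\tau$, and put $M:=r^{1/(\tau-\sigma)}$. If $D\in V^{[r]}$, the part of $D$ with $n>M$ has $\tau$-norm at most $M^{\sigma-\tau}r\delta=\delta$. The remaining coefficients satisfy $\sum_{n\le M}|a_n|\le r\delta M^\sigma$, and there are at most $(2M+1)^{r\delta M^\sigma}$ such families of integers. Therefore
$$
\log N(V^{[r]},U)\le\delta\, r^{\tau/(\tau-\sigma)}\log(2M+1).
$$
As $\sigma$ can be taken arbitrarily small, every $\alpha>1$ is admissible.
\end{proof}

Theorem \ref{cotype} and Propositions \ref{necessary} and \ref{exponent} solve the problem of Dom\'{\i}nguez and Tarieladze.

\begin{corollary}\label{GPnotnuclear}
$\cD(\Z)$ is a locally quasi-convex Polish group which is GP-nuclear and not nuclear.
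\end{corollary}

\begin{remark}
Mityagin's numbers $N(V,U/r)$ could also be transferred to groups as $N(V,U_{(r)})$. The finiteness of these numbers defines the Schwartz groups of \cite{Schwartz}. However, the analogue of Theorem \ref{main} for them is false. For $D\in V$, the count in the second part of the last proof gives $\log N(V,U_{(r)})\le\delta r^{\sigma/(\tau-\sigma)}\log(2M+1)$, and this exponent tends to $0$ with $\sigma$. In particular, $\cD(\Z)$ is a Schwartz group.
\end{remark}

\section{Strong reflexivity and Bochner's theorem}

A group $G$ is \textit{reflexive} if the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism. It is \textit{strongly reflexive} if all closed subgroups and all Hausdorff quotients of $G$ and of $G^\wedge$ are reflexive; see \cite[Section 17]{Ban_book}, \cite{BHM} and \cite{Survey}. We need three standard facts from \cite{Aussenhofer} and \cite{Ban_book}. The evaluation map of a metrizable group is continuous. The dual of a reflexive group is reflexive. On an equicontinuous set of characters, the compact-open topology is that of pointwise convergence on any dense subgroup.

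Let $p_n$ be the $n$th prime, so that $p_n>n$. For $a\in\Z/p_n\Z$, let $|a|$ be the least absolute value of a representative of $a$. For $M\subset\N$ define
$$
H(M):=\Big\{a\in\prod_{n\in M}\Z/p_n\Z \ \Big|\ \|a\|_\sigma:=\sum_{n\in M}\frac{|a_n|}{n^\sigma}<+\infty \text{ for every } \sigma>0\Big\}.
$$
The subadditive functions $\|\cdot\|_\sigma$ make $H(M)$ a Polish group in which the finitely supported elements are dense. We write $e_n$ for the $n$th unit vector. For $\sigma,C>0$ set
$$
K(\sigma,C):=\{\theta\in\T^M \mid p_n\theta_n=0 \text{ and } |\theta_n|\le Cn^{-\sigma} \text{ for all } n\in M\}.
$$

\begin{lemma}\label{norming}
Let $0<\sigma\le1$, $0<\eta\le1/8$ and $a\in\prod_{n\in M}\Z/p_n\Z$. If $|\sum_na_n\theta_n|\le\eta$ for every finitely supported $\theta\in K(\sigma,1)$, then $\|a\|_\sigma\le2\eta$.
\end{lemma}
\begin{proof}
For each $n$ with $a_n\ne0$, put $u_n:=\min(n^{-\sigma},1/(2|a_n|))$. Then $u_n\ge1/p_n$, so $v_n:=\lfloor u_np_n\rfloor/p_n$ lies in $[u_n/2,u_n]$. Let $\theta_n$ be the class of $\pm v_n$, with the sign chosen so that $a_n\theta_n$ is the class of $t_n:=|a_n|v_n$. We have
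$$
\min\big(\tfrac12|a_n|n^{-\sigma},\tfrac14\big)\le t_n\le\tfrac12 .
$$
By hypothesis, every finite subsum of $(t_n)_n$ is within $\eta$ of an integer. Hence $t_n\le\eta<1/4$, which implies $t_n\ge\frac12|a_n|n^{-\sigma}$. Since $2\eta\le1/4$, induction shows that every partial sum of $(t_n)_n$ is at most $\eta$. Therefore $\|a\|_\sigma\le2\sum_nt_n\le2\eta$.
\end{proof}

\begin{proposition}\label{reflexive}
For every $M\subset\N$, the dual of $H(M)$ is the union of the sets $K(\sigma,C)$, under the pairing $\sum_na_n\theta_n$. These sets are compact and carry the product topology. The group $H(M)$ is reflexive.
\end{proposition}
\begin{proof}
If $\theta\in K(\sigma,C)$, then $\sum_n|a_n\theta_n|\le C\|a\|_\sigma$. Thus $K(\sigma,C)$ is an equicontinuous set of characters. It therefore carries the product topology, and it is compact as a product of finite sets. Conversely, a continuous character $\chi$ is determined by the values $\theta_n:=\chi(e_n)$. Take $\sigma,\eta>0$ such that $\|a\|_\sigma\le\eta$ implies $|\chi(a)|\le1/4$. If $\eta n^\sigma\ge1$, then \eqref{circle} gives $|\theta_n|\le1/(4\lfloor\eta n^\sigma\rfloor)\le1/(2\eta n^\sigma)$. The last bound is trivial for the other $n$. So $\theta\in K(\sigma,1/(2\eta))$.

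The evaluation map is continuous. By Lemma \ref{norming}, it is injective and open onto its image. Let $\psi\in H(M)^{\wedge\wedge}$. By duality for finite cyclic groups, there are $a_n\in\Z/p_n\Z$ such that $\psi(\theta)=\sum_na_n\theta_n$ for finitely supported $\theta$. Fix $0<\sigma\le1$. Since $\psi$ is continuous on $K(\sigma,1)$, there is $N$ such that $|\psi(\theta)|\le1/8$ for all $\theta\in K(\sigma,1)$ which vanish for $n\le N$. Lemma \ref{norming}, applied to the tail of $a$, yields $\sum_{n>N}|a_n|n^{-\sigma}\le1/4$. Hence $a\in H(M)$. Each $\theta\in K(\sigma,C)$ is the limit of its truncations, so $\psi$ is the evaluation at $a$.
\end{proof}

We now choose an index set with long blocks and much longer gaps. Put
$$
R_1:=1, \qquad Q_j:=p_1p_2\cdots p_{2R_j}, \qquad R_{j+1}:=Q_j^{\,j}, \qquad I:=\bigcup_{j\ge1}\{R_j+1,\dots,2R_j\}.
$$

\begin{theorem}\label{strong}
The Polish group $H(I)$ is strongly reflexive and GP-nuclear, and it is not nuclear. Every closed subgroup of $H(I)$ or of $H(I)^\wedge$ is a topological direct summand.
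\end{theorem}
\begin{proof}
Fix $n\in I$. For each $j$ with $2R_j\ge n$, the Chinese remainder theorem gives an integer $0\le m_j<Q_j$ which is congruent to $1$ modulo $p_n$ and to $0$ modulo $p_l$ for all other $l\le2R_j$. If $l\in I$ and $l>2R_j$, then $l>Q_j^{\,j}$, hence $m_j\le l^{1/j}$. For $a\in H(I)$, $\sigma>0$ and $j\ge2/\sigma$, this implies
$$
\|m_ja-a_ne_n\|_\sigma\le\sum_{l>2R_j}|a_l|\,l^{-\sigma/2}.
$$
Therefore $m_ja\to a_ne_n$. In the same way, if $\theta\in K(\sigma,C)$, then $m_j\theta\in K(\sigma/2,C)$ for large $j$, and this sequence converges coordinatewise to the $n$th component of $\theta$. By Proposition \ref{reflexive}, it converges in $H(I)^\wedge$.

Let $\Gamma$ be a closed subgroup of $H(I)$ or of $H(I)^\wedge$, and let $M$ be the union of the supports of its elements. We have just seen that $\Gamma$ contains the components of its elements. As each $p_n$ is prime, $\Gamma$ contains all elements with finite support in $M$. In both groups every element is the limit of its truncations, so $\Gamma$ consists of all elements supported in $M$. Now
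$$
H(I)=H(M)\times H(I\setminus M), \qquad H(I)^\wedge=H(M)^\wedge\times H(I\setminus M)^\wedge
$$
topologically. Thus $\Gamma$ is a direct summand, and both $\Gamma$ and the quotient by $\Gamma$ are reflexive by Proposition \ref{reflexive}. This proves strong reflexivity.

Being reflexive, $H(I)$ is locally quasi-convex and satisfies (GP1). To check (GP2), let $U:=\{a \mid \|a\|_{3\sigma}\le\delta\}$ with $0<\sigma\le1$. Let $C_\sigma$ be the constant of Proposition \ref{orlicz} for $\Lambda=\Z\subset\R$ and $q=2$. Take $0<\eta\le1/4$ with $C_\sigma\eta^2<\delta$, and set $V:=\{a \mid \|a\|_\sigma\le\eta\}$. If $a\in V$, then $|a_n|\le\eta n^\sigma<p_n/4$. Denote by $\tilde a\in\cD(\Z)$ the series whose coefficients are the representatives of least absolute value. It has the same norms as $a$. If $a$, $b$ and $a+b$ belong to $V$, then $\widetilde{a+b}=\tilde a+\tilde b$, because the $n$th coefficient of the difference is a multiple of $p_n$ of absolute value less than $p_n$. Consequently, if all the subsums of a finite family $(g_i)_i$ are in $V$, then all the subsums of $(\tilde g_i)_i$ are in $U(\sigma,\eta)$. Proposition \ref{orlicz} gives
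$$
\sum_ik_U(g_i)\le\frac1\delta\sum_i\|\tilde g_i\|_{3\sigma}<1.
$$

Finally, the proof of \eqref{lower} applies to $H(I)$ with $e_n$ in place of $n^{-s}$ and with $r=R_j$, $j$ large. Hence $\gamma(H(I))\ge1$, and $H(I)$ is not nuclear by Proposition \ref{necessary}.
\end{proof}

Our last example uses integrality in the dual group. Put $w_n:=\log(n+2)$, and let $\cT$ be the group of all $\theta\in\T^\N$ such that $\|\theta\|_k:=\sup_nw_n^k|\theta_n|<+\infty$ for $k=0,1,2,\dots$, with the topology defined by these functions. It is a Polish group in which the finitely supported elements are dense. By \eqref{circle}, every set $\{\theta \mid |\theta_n|\le1/(4m_n) \text{ for all } n\}$ with $m_n\in\N$ is quasi-convex, so $\cT$ is locally quasi-convex. The averaging step below is the one customary in proofs of the Minlos theorem.

\begin{theorem}\label{bochner}
Every continuous positive definite function on $\cT$ is the Fourier transform of a finite positive Radon measure on $\cT^\wedge$. The group $\cT$ is not nuclear.
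\end{theorem}
\begin{proof}
Let $f$ be continuous and positive definite; we may assume that $f(0)=1$. Bochner's theorem on finite dimensional tori and Kolmogorov's extension theorem give a probability measure $\mu$ on $\Z^\N$ such that
\begin{equation}\label{fourier}
f(\theta)=\int\exp\Big(2\pi i\sum_na_n\theta_n\Big)\,d\mu(a)
\end{equation}
for finitely supported $\theta$. Given $\varepsilon>0$, choose $k$ and $\delta>0$ such that $\operatorname{Re}f(\theta)\ge1-\varepsilon$ whenever $\|\theta\|_k\le\delta$. Average \eqref{fourier} over $\theta_n=t_n\delta w_n^{-k}$, $n\le N$, where the $t_n$ are independent and uniformly distributed in $[-1,1]$. With $S(u):=(\sin u)/u$ and $S(0):=1$, we obtain
$$
\int\prod_{n\le N}S(2\pi\delta a_nw_n^{-k})\,d\mu(a)\ge1-\varepsilon .
$$
There is $c>0$ with $|S(u)|\le\exp(-c\min(1,u^2))$ for all real $u$. Hence the integrand tends to $0$ as $N\to\infty$, unless $\sum_na_n^2w_n^{-2k}<+\infty$. By dominated convergence, this series converges on a set of measure at least $1-\varepsilon$. Since $|a_n|\le a_n^2$ for integers and $\varepsilon$ is arbitrary, $\mu$ is concentrated on the union of the compact sets
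$$
L_m:=\Big\{a\in\Z^\N \ \Big|\ \sum_n|a_n|w_n^{-m}\le m\Big\}, \qquad m\in\N.
$$
For $a\in L_m$ we have $\sum_n|a_n\theta_n|\le m\|\theta\|_m$. Thus $L_m$ is an equicontinuous set of characters, on which $\cT^\wedge$ induces the product topology. It follows that $\mu$ defines a Radon measure on $\cT^\wedge$. By truncation and dominated convergence, \eqref{fourier} holds for all $\theta\in\cT$.

Let $U:=\{\theta \mid \|\theta\|_0\le1/8\}$ and $V:=\{\theta \mid \|\theta\|_k\le\delta\}$, with $k\ge1$. The set $V^{[r]}$ contains all vectors with entries in $\{0,1/2\}$ which are supported in $\{n \mid w_n^k\le2r\delta\}$. No two of them lie in the same translate of $U$. Therefore $\log N(V^{[r]},U)\ge\big(\exp((2r\delta)^{1/k})-3\big)\log2$ and $\gamma(\cT)=+\infty$. By Proposition \ref{necessary}, $\cT$ is not nuclear.
\end{proof}

\end{document}
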